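\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem*{fulltheorem}{Theorem 1}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{hyp}{Hypothesis}
\newtheorem{rem}{Remark}

\title{\bf Mean-field limit of collective dynamics with time-varying weights beyond the logarithmic time scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study collective dynamics with time-varying weights on time intervals that grow like a power of the number $N$ of agents. For analytic or Gevrey interactions and independent initial positions, we show that the microscopic system is followed on such an interval by an exact solution of the macroscopic equation, whose initial datum is close in relative entropy to the law of the agents. No stability, convexity or noise is assumed. In general the time scale cannot exceed a power of $N$, and with finitely many derivatives it cannot exceed $\log N$. We deduce a necessary and sufficient condition, bearing only on the macroscopic equation, for the mean-field limit to hold on these intervals with exponentially high probability. We apply the results to the relaxation time of Vlasov systems and to the persistence of opinion clusters.
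\end{abstract}

\section*{Introduction}

Models of collective dynamics describe a large number $N$ of agents, each of which responds to an average of all the others. Opinion formation, flocking and the motion of stars are standard examples. The microscopic description is a system of $N$ coupled differential equations, and the macroscopic one is a single non-local transport equation. The mean-field limit, which goes back to Braun and Hepp \cite{BH} and Dobrushin \cite{Do}, justifies replacing the first by the second.

McQuade, Piccoli and Pouradier Duteil \cite{MPP} let each agent carry, besides its position $x_i\in\R^d$, a weight of influence $m_i$ that evolves in time. Pouradier Duteil \cite{PD} considered the system
\begin{equation}\label{eq:intro-micro}
\dot x_i=\sum_j m_j\varphi(x_j-x_i),\qquad
\dot m_i=m_i\sum_{j_1,\dots,j_q}m_{j_1}\cdots m_{j_q}S(x_i,x_{j_1},\dots,x_{j_q}),
\end{equation}
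with $S$ skew-symmetric and $\sum_i m_i=1$. It is proved there, for Lipschitz kernels, that the empirical measure $\mu^N_t=\sum_i m_i\delta_{x_i}$ converges on any fixed time interval to the solution of
\begin{equation}\label{eq:intro-macro}
\partial_t\mu_t+\nabla\cdot\Big(\mu_t\int\varphi(y-x)\,d\mu_t(y)\Big)=\mu_t\int S(x,\cdot)\,d\mu_t^{\otimes q}.
\end{equation}
This has since been extended to singular and discontinuous kernels \cite{BCJ,BCH} and to non-exchangeable agents \cite{GR}, again on fixed time intervals.

The proof in \cite{PD} rests on the estimate $\rho(\mu^N_t,\mu_t)\le e^{Ct}\rho(\mu_0^N,\mu_0)$, where $\rho$ is the Bounded Lipschitz distance. For independent initial positions it says nothing after a time of order $\log N$. Yet these models are mostly used to predict what happens at large times. The simulations of \cite{PD} suggest that the clusters do not depend on $N$, and a related question on their stability is raised in \cite{BHT}. In kinetic theory, the Vlasov description is expected to last for a time that grows like a power of $N$ \cite{CDR}.

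The results we know beyond the logarithmic scale rely on a specific stabilizing mechanism: a stable equilibrium \cite{CR,DSR}, flocking \cite{HKZ,KRT}, or noise \cite{DT}. Some restriction is needed, since near an unstable equilibrium $\mu^N_t$ can leave $\mu_t$ at time $\log N$ \cite{HN}. In that example, however, small changes of the initial density also make the macroscopic solution leave $\mu_t$. This leads to the question studied here. For how long do the agents behave like \emph{some} macroscopic solution whose initial density is close to their law? Denoting the relative entropy by $H$, our main result reads as follows.

\begin{theorem}\label{th:main}
Let $\varphi$ and $S$ be bounded and of Gevrey class $s\ge1$, with uniform bounds. Let the agents have equal initial weights and independent initial positions with compactly supported law $\mu_0$. There is $\kappa=\kappa(d,s)$ such that, for every $0<\gamma<1/\kappa$, equation \eqref{eq:intro-macro} has a random solution $\nu^N$ with
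\[
\sup_{t\le N^\gamma}\rho(\mu^N_t,\nu^N_t)\le CN^{-s\gamma}\quad\text{almost surely},\qquad
\E\,H(\nu_0^N|\mu_0)\le CN^{\kappa\gamma-1}.
\]
If all solutions issued from $\mathrm{supp}\,\mu_0$ stay in a fixed ball, one can take $\kappa=s(d+1)+2$.
\end{theorem}

The dynamics may be unstable or chaotic, and the theorem also covers second-order systems. In the class of systems that we treat, $\kappa$ cannot be smaller than $s(d-1)$, and no bound on finitely many derivatives gives more than $\log N$ (Proposition \ref{prop:opt}). Theorem \ref{th:main} has three main consequences.
\begin{itemize}
\item The mean-field limit holds up to time $N^\gamma$ with exponentially high probability if and only if $\mu_t$ is stable under initial perturbations of small relative entropy (Theorem \ref{th:ldp}).
\item For Vlasov systems and every compactly supported initial density, the empirical measure stays close to a rearrangement of that density up to time $N^\gamma$ (Corollary \ref{cor:vlasov}).
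\item For smooth versions of the pairwise competition model of \cite{MPP,PD}, in any dimension, the agents stay close to the macroscopic clusters up to time $N^\gamma$. This holds for generic initial densities when the competition is not too strong, and for any strength when the clusters are non-degenerate (Theorem \ref{th:clusters}).
\end{itemize}

The proof groups the initial data into classes whose solutions generate the same velocity field and growth rate, up to an error $e^{-CT}$ on $[0,T]$. Once these fields are fixed, the equation is linear. Hence the solution issued from the average of a class follows every member of that class. The fields are so smooth in space and time that $\exp(CT^\kappa)$ classes suffice. Conditioning on the class therefore reveals little about any single agent when $T^\kappa\ll N$.

The entropy bound for a conditioned sample is due to Csisz\'ar \cite{Cs}. Conditioning on a statistic of low complexity is an idea from the theory of nonlinear large deviations \cite{CD,Au}, and the counting of smooth functions follows Kolmogorov and Tikhomirov \cite{KT}. We have not seen these tools used to extend the time range of a mean-field limit. The closest earlier result is that of Caglioti and Rousset \cite{CR}, who reach polynomial times near a class of stable stationary states. We do not claim better exponents in their setting.

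Sections 1 and 2 present the model and the distances. Section 3 constructs the classes, using only the macroscopic equation. Section 4 contains the convergence theorems and their optimality, and Section 5 the examples.

\section{Microscopic Model}

We enlarge the class \eqref{eq:intro-micro} slightly. Fix a compact set $\Omega\subset\R^d$, a matrix $A$, and kernels $\phi:(\R^d)^2\to\R^d$ and $S:(\R^d)^{q+1}\to\R$. The agents evolve by
\begin{equation}\label{eq:micro}
\begin{cases}
\displaystyle \dot x_i=Ax_i+\sum_{j=1}^N m_j\,\phi(x_i,x_j), & x_i(0)=x_i^0\in\Omega,\\
\displaystyle \dot m_i=m_i\sum_{j_1,\dots,j_q=1}^N m_{j_1}\cdots m_{j_q}S(x_i,x_{j_1},\dots,x_{j_q}), & m_i(0)=1/N.
\end{cases}
\end{equation}
The $x_i^0$ are independent with a common law $\mu_0$. The following hypotheses hold throughout.

\begin{hyp}\label{hyp:G}
There exist $s\ge1$ and $b\ge1$ such that $|A|\le b$ and, for all $n\ge0$,
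\[
\|D^n\phi\|_\infty\le b^{n+1}(n!)^s,\qquad \|D^nS\|_\infty\le b^{n+1}(n!)^s .
\]
Here $D^n$ is an $n$-linear map, and product spaces carry the maximum of the Euclidean norms.
\end{hyp}

\begin{hyp}\label{hyp:S}
There are two arguments of $S$ whose exchange changes the sign of $S$.
\end{hyp}

\begin{rem}\label{rem:ex}
The case $s=1$ is that of analytic kernels, while $s>1$ allows compact supports. System \eqref{eq:intro-micro} corresponds to $A=0$ and $\phi(x,y)=\varphi(y-x)$. Newton's equations with a force $F$ correspond to $x=(\xi,v)$, $Ax=(v,0)$, $\phi(x,x')=(0,F(\xi-\xi'))$ and $S=0$.
\end{rem}

\section{Notations and distances}

We write $\P(\Omega)$ for the probability measures on $\Omega$, $|\mu|$ for the total variation of a signed measure, and $\#$ for the push-forward. Unless stated otherwise, constants $C$ depend only on $d,q,s,b$ and $\Omega$.

The relative entropy is $H(\nu|\mu)=\int\log\frac{d\nu}{d\mu}\,d\nu$ if $\nu\ll\mu$, and $+\infty$ otherwise. We use Pinsker's inequality $|\nu-\mu|^2\le2H(\nu|\mu)$ and the variational formula
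\begin{equation}\label{eq:DV}
H(\nu|\mu)=\sup_{f\text{ bounded}}\Big\{\int f\,d\nu-\log\int e^f\,d\mu\Big\}.
\end{equation}
We also use the lower bound in Sanov's theorem: $\liminf\frac1N\log\Pb(\mu_0^N\in O)\ge-\inf_O H(\cdot|\mu_0)$ for every weakly open set $O\subset\P(\Omega)$. See \cite{DZ} for these facts.

The Bounded Lipschitz distance $\rho(\mu,\nu)$ is the supremum of $\int f\,d(\mu-\nu)$ over $f\in C^1(\R^d)$ with $|f|\le1$ and $|\nabla f|\le1$. For measures supported in a fixed ball it induces the same topology as the Wasserstein distances. We need a weaker distance as well:
\[
\|\mu-\nu\|_*=\sup_{f\in\G}\int f\,d(\mu-\nu),\qquad
\G=\{f\in C^\infty(\R^d):\ \|D^nf\|_\infty\le b^n(n!)^s\text{ for all }n\ge0\}.
\]

\begin{prop}\label{prop:dist}
For probability measures $\mu,\nu$ on $\R^d$ and all $T\ge1$,
\[
\|\mu-\nu\|_*\le b\,\rho(\mu,\nu),\qquad \rho(\mu,\nu)\le C\big(T^{-s}+e^{sT}\|\mu-\nu\|_*\big).
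\]
\end{prop}

\begin{proof}
The first inequality follows from the definitions. For the second, let $|f|,|\nabla f|\le1$. Fix a Schwartz function of integral one whose Fourier transform is supported in the unit ball, and let $\tilde f$ be the mollification of $f$ by this function at scale $T^{-s}$. Then $|f-\tilde f|\le CT^{-s}$. Bernstein's inequality gives $\|D^n\tilde f\|_\infty\le CT^{sn}\le Ce^{sT}(n!)^s$. Hence $\tilde f/(Ce^{sT})\in\G$.
\end{proof}

\section{Macroscopic Model}

The macroscopic equation is
\begin{equation}\label{eq:macro}
\partial_t\mu_t+\nabla\cdot\big((Ax+V[\mu_t])\mu_t\big)=\sigma[\mu_t]\,\mu_t,
\end{equation}
where $V[\mu](x)=\int\phi(x,y)\,d\mu(y)$ and $\sigma[\mu](x)=\int S(x,\cdot)\,d\mu^{\otimes q}$.

\subsection{Properties of the model}

For $\mu_0\in\P(\Omega)$, consider the characteristic system
\begin{equation}\label{eq:char}
\partial_tX_t=AX_t+V[\mu_t](X_t),\qquad \partial_tw_t=\sigma[\mu_t](X_t)\,w_t,\qquad \mu_t=X_t\#(w_t\mu_0),
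\end{equation}
with $X_0(x)=x$ and $w_0=1$. This is a differential equation in $C(\Omega;\R^{d+1})$ with locally Lipschitz right-hand side. The weight $w_t$ stays positive, and Hypothesis \ref{hyp:S} shows that the total mass is constant. Thus $|V|,|\sigma|\le b$, and the solution is global. We call $(\mu_t)$ the solution of \eqref{eq:macro} with datum $\mu_0$. It is a weak solution, so it agrees with that of \cite{PD} in the setting of that paper. The empirical measure of \eqref{eq:micro} is the solution with datum $\mu_0^N=\frac1N\sum_i\delta_{x_i^0}$.

For $T\ge1$, let $R_T\ge1$ be the smallest number such that $|X_t(x)|\le R_T$ for all $t\le T$, $x\in\Omega$ and $\mu_0\in\P(\Omega)$. We always have $R_T\le Ce^{bT}$. Moreover $R_T\le CT$ if $A=0$, and $R_T\le CT^2$ if $A^2=0$.

As functions of any single argument, $S/b$ and the components of $\phi/b$ belong to $\G$. Replacing $\mu$ by $\nu$ one variable at a time, we obtain for probability measures
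\begin{equation}\label{eq:fields}
\|V[\mu]-V[\nu]\|_\infty+\|\sigma[\mu]-\sigma[\nu]\|_\infty\le C\|\mu-\nu\|_* .
\end{equation}

\begin{prop}\label{prop:dual}
Let $\nu$ be a solution, $t\ge0$, and $f\in C^1$ with $|f|,|\nabla f|\le1$. There is a function $\psi_0$, depending only on $\nu,t,f$, with $|\psi_0|+|\nabla\psi_0|\le Ce^{Ct}$, such that every solution $\mu$ satisfies
\begin{equation}\label{eq:dual}
\int f\,d(\mu_t-\nu_t)\le\int\psi_0\,d(\mu_0-\nu_0)+C\int_0^te^{C(t-\tau)}\|\mu_\tau-\nu_\tau\|_*\,d\tau .
\end{equation}
In particular, $\rho(\mu_t,\nu_t)\le Ce^{Ct}\rho(\mu_0,\nu_0)$.
\end{prop}

\begin{proof}
Let $Y_{\tau,r}$ be the flow of $Ax+V[\nu_r]$ from time $\tau$ to time $r$, and set
\[
\psi_\tau(x)=f(Y_{\tau,t}(x))\exp\int_\tau^t\sigma[\nu_r](Y_{\tau,r}(x))\,dr .
\]
Then $|\psi_\tau|+|\nabla\psi_\tau|\le Ce^{C(t-\tau)}$ and $\partial_\tau\psi+(Ax+V[\nu_\tau])\cdot\nabla\psi+\sigma[\nu_\tau]\psi=0$. By \eqref{eq:char},
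\[
\frac{d}{d\tau}\int\psi_\tau\,d\mu_\tau=\int\big((V[\mu_\tau]-V[\nu_\tau])\cdot\nabla\psi_\tau+(\sigma[\mu_\tau]-\sigma[\nu_\tau])\psi_\tau\big)\,d\mu_\tau .
\]
The right-hand side vanishes for $\mu=\nu$. Integrating and using \eqref{eq:fields} gives \eqref{eq:dual}. The last claim follows from Proposition \ref{prop:dist} and Gronwall's lemma.
\end{proof}

\subsection{Averaging of solutions}

We compare initial data through their trajectories:
\[
\D_T(\mu_0,\nu_0)=\sup_{t\le T}\|\mu_t-\nu_t\|_* .
\]
By Proposition \ref{prop:dual}, $\D_T$ is continuous. The next result says that data with close trajectories can be averaged. They need not be close in $\rho$ at the same accuracy.

\begin{prop}\label{prop:avg}
There is a constant $C_0$ with the following property. Let $\mathcal C\subset\P(\Omega)$ be a Borel set of $\D_T$-diameter at most $\eta$. Let $P$ be a probability measure on $\mathcal C$, and let $\nu_0=\int\mu_0\,dP(\mu_0)$. Then $\D_T(\mu_0,\nu_0)\le\eta\,e^{C_0T}$ for every $\mu_0\in\mathcal C$.
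\end{prop}

\begin{proof}
Set $\bar\mu_t=\int\mu_t\,dP(\mu_0)$ and $v(t)=\eta+b\,\rho(\bar\mu_t,\nu_t)$. For $\mu_0\in\mathcal C$ and $t\le T$, convexity gives $\|\mu_t-\bar\mu_t\|_*\le\eta$. Hence $\|\mu_t-\nu_t\|_*\le v(t)$.

Now integrate \eqref{eq:dual} with respect to $P$. The function $\psi_0$ does not depend on $\mu$, so the first term on the right averages to zero. Taking the supremum over $f$, we get
\[
v(t)\le\eta+Cb\int_0^te^{C(t-\tau)}v(\tau)\,d\tau .
\]
Gronwall's lemma gives $v(t)\le\eta\,e^{C_0t}$.
\end{proof}

\subsection{Partition of the set of initial data}

To use Proposition \ref{prop:avg} we need sets of exponentially small diameter. We will count them using regularity in time, which holds even for atomic solutions.

\begin{prop}\label{prop:time}
There is $C_1\ge1$ such that, for every solution $\mu$, all $f\in\G$, $t\le T$ and $n\ge0$,
\[
\Big|\frac{d^n}{dt^n}\int f\,d\mu_t\Big|\le(C_1R_T)^n(n!)^s .
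\]
\end{prop}

\begin{proof}
The case $n=0$ is clear. Write \eqref{eq:char} as $\dot u=F(u)$, where $u=(X,w)$ lies in $C(\Omega;\R^d)\times L^1(\mu_0)$ with the maximum norm. Then $\int f\,d\mu_t=G(u)$, where $G(X,w)=\int f(X)w\,d\mu_0$. Both $F$ and $G$ are polynomials in $w$ of degree at most $q+1$, and depend on $X$ through $A$, $\phi$, $S$ and $f$. By Leibniz' rule, the $k$-th derivative of each of their terms splits into at most $(k+1)^{q+1}$ pieces, according to which directions fall on the factors $w$. Along the trajectory $\|w\|_{L^1}=1$ and $\|X\|_\infty\le R_T$. Hypothesis \ref{hyp:G} therefore gives
\[
\|F(u)\|\le CR_T,\qquad \|D^kF(u)\|+\|D^kG(u)\|\le C^{k+1}(k!)^s\quad(k\ge1).
\]

The $n$-th time derivative of $G(u)$ is a sum of terms, each obtained by composing multilinear maps $D^{k_0}G,D^{k_1}F,\dots,D^{k_n}F$ with $k_0+\dots+k_n=n$. Differentiating such a term raises one $k_j$ by one and adds a new factor $F$. Give each term the weight $\prod_jk_j!$. One differentiation multiplies the total weight by $\sum_j(k_j+1)=2n+1$. The total weight at order $n$ is thus $1\cdot3\cdots(2n-1)\le2^nn!$. Since $\prod_jk_j!\le n!$, each term is at most $C^{2n+1}R_T^n(n!)^{s-1}$ times its weight. Summing proves the claim.
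\end{proof}

\begin{prop}\label{prop:cells}
For every $\theta\ge1$ there is $C_\theta$ such that, for all $T\ge1$, the set $\P(\Omega)$ has a partition into at most
\[
\exp\big(C_\theta R_T^{d+1}T^{s(d+1)+2}\big)
\]
Borel sets of $\D_T$-diameter at most $e^{-\theta T}$.
\end{prop}

\begin{proof}
Write $R=R_T$ and let $n\ge1$ be an integer, to be chosen below.

\emph{Step 1: finitely many test functions.} Divide $[-R,R]^d$ into at most $C(Rn^{s-1})^d$ cubes of diameter at most $n^{1-s}/(eb)$. Let $\Pi f$ be the function equal on each cube to the Taylor polynomial of $f$ of degree $n-1$ at its center. For $f\in\G$, Taylor's formula gives
\[
|f-\Pi f|\le b^n(n!)^{s-1}\big(n^{1-s}/(eb)\big)^n\le e^{-n}.
\]
The bounded set $\Pi\G$ spans a space of dimension $K\le CR^dn^{sd}$. As in Auerbach's lemma, choose $f_1,\dots,f_K\in\G$ such that $|\det(\Pi f_1,\dots,\Pi f_K)|$ is at least half of its supremum. By Cramer's rule, every $f\in\G$ satisfies $\Pi f=\sum_jc_j\Pi f_j$ with $|c_j|\le2$. Hence $|f-\sum_jc_jf_j|\le(2K+1)e^{-n}$ on $[-R,R]^d$. For probability measures supported there,
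\begin{equation}\label{eq:span}
\|\mu-\mu'\|_*\le2K\max_j\Big|\int f_j\,d(\mu-\mu')\Big|+2(2K+1)e^{-n}.
\end{equation}

\emph{Step 2: finitely many digits.} Divide $[0,T]$ into at most $CRTn^{s-1}$ intervals of length at most $\ell=n^{1-s}/(eC_1R)$. For a solution $\mu$, set $g_j(t)=\int f_j\,d\mu_t$. At the left endpoint $t_0$ of each interval, consider the numbers
\[
\ell^k g_j^{(k)}(t_0)/k!,\qquad 0\le k<n,\quad 1\le j\le K .
\]
By Proposition \ref{prop:time} they lie in $[-1,1]$, and the Taylor remainder of order $n$ on the interval is at most $e^{-n}$. Round each number down to a multiple of $e^{-n}$, and call the resulting list the record of $\mu_0$. The number of possible records is at most
\[
(3e^n)^{CKRTn^s}\le\exp\big(CR^{d+1}Tn^{s(d+1)+1}\big).
\]
If $\mu_0$ and $\mu_0'$ have the same record, their functions $g_j$ differ by at most $(n+2)e^{-n}$ on $[0,T]$. Then \eqref{eq:span} gives $\D_T(\mu_0,\mu_0')\le CR^dn^{sd+1}e^{-n}$.

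Since $R\le Ce^{bT}$, this is at most $e^{-\theta T}$ when $n=\lceil C'T\rceil$ with $C'$ large in terms of $\theta$. Finally, the closures of the sets of data with a given record have the same diameter bound, because $\D_T$ is continuous. Making them disjoint gives a Borel partition.
\end{proof}

\section{Convergence to the macroscopic model}

\subsection{From microscopic to macroscopic by conditioning}

Fix $\theta=C_0+2s$ and set
\[
\Lambda_T=C_\theta R_T^{d+1}T^{s(d+1)+2}.
\]
We can now give the complete form of the main result.

\begin{fulltheorem}
Assume Hypotheses \ref{hyp:G} and \ref{hyp:S}. Let $\mu_0\in\P(\Omega)$, $N\ge1$ and $T\ge1$. There is a random measure $\nu_0^N\in\P(\Omega)$, which is a function of the initial positions and takes finitely many values, such that:
\begin{enumerate}
\item[(i)] almost surely, the solution $\nu^N$ of \eqref{eq:macro} with datum $\nu_0^N$ satisfies
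\[
\sup_{t\le T}\|\mu^N_t-\nu^N_t\|_*\le e^{-2sT},\qquad \sup_{t\le T}\rho(\mu^N_t,\nu^N_t)\le CT^{-s};
\]
\item[(ii)] $\E\,\nu_0^N=\mu_0$, and $\nu_0^N$ has a bounded density with respect to $\mu_0$;
\item[(iii)] $\E\exp\big(NH(\nu_0^N|\mu_0)\big)\le e^{\Lambda_T}$. In particular, $\E H(\nu^N_0|\mu_0)\le\Lambda_T/N$.
\end{enumerate}
\end{fulltheorem}

If $R_T\le CT^a$, then $\Lambda_T\le CT^\kappa$ with $\kappa=(s+a)(d+1)+2$. Taking $T=N^\gamma$ gives the statement in the introduction.

\begin{proof}
Take the partition of Proposition \ref{prop:cells}. For each of its sets $\mathcal C$ such that the event $E=\{\mu_0^N\in\mathcal C\}$ has positive probability, define
\[
\nu_0^N=\nu_E:=\E[\mu_0^N\,|\,E]\quad\text{on }E .
\]
Apply Proposition \ref{prop:avg}, with $P$ the conditional law of $\mu_0^N$ given $E$ and $\eta=e^{-\theta T}$. This gives the first bound in (i), and Proposition \ref{prop:dist} gives the second. Since $\E\mu_0^N=\mu_0$, we have $\E\nu_0^N=\mu_0$ and $\nu_E\le\mu_0/\Pb(E)$. This proves (ii).

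For (iii) we follow \cite{Cs}. For bounded $f$, Jensen's inequality and independence give
\[
N\int f\,d\nu_E=\E\Big[\sum_if(x_i^0)\,\Big|\,E\Big]\le\log\E\Big[e^{\sum_if(x_i^0)}\,\Big|\,E\Big]\le\log\frac1{\Pb(E)}+N\log\int e^f\,d\mu_0 .
\]
By \eqref{eq:DV}, $\Pb(E)\,e^{NH(\nu_E|\mu_0)}\le1$. Summing over the at most $e^{\Lambda_T}$ events $E$ proves (iii).
\end{proof}

\subsection{Convergence}

Let $(\mathcal Z_t)_{t\ge0}$ be non-empty sets of probability measures. The main case is $\mathcal Z_t=\{\mu_t\}$. Larger sets allow one to treat stability up to a symmetry. Define
\[
I(\eps)=\inf\Big\{H(\nu_0|\mu_0):\ \nu_0\in\P(\Omega),\ \sup_{t\ge0}\rho(\nu_t,\mathcal Z_t)>\eps\Big\},\qquad
P_N(\eps,T)=\Pb\Big(\sup_{t\le T}\rho(\mu^N_t,\mathcal Z_t)>\eps\Big).
\]
The function $I$ is non-decreasing and involves only the macroscopic equation.

\begin{definition}
The solution $\mu$ is \emph{entropy-stable} if $\sup_{t\ge0}\rho(\nu_t,\mu_t)\to0$ as $H(\nu_0|\mu_0)\to0$.
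\end{definition}

By Pinsker's inequality, Lyapunov stability in $L^1$ implies entropy-stability.

\begin{theorem}\label{th:ldp}
For $T\ge1$ and $\eps>CT^{-s}$,
\begin{equation}\label{eq:ld}
P_N(\eps,T)\le\exp\big(\Lambda_T-NI(\eps-CT^{-s})\big).
\end{equation}
Let $T_N\to\infty$ with $\Lambda_{T_N}=o(N)$. Then $\frac1N\log P_N(\eps,T_N)\to-I(\eps)$ at every point $\eps>0$ where $I$ is left-continuous. When $\mathcal Z_t=\{\mu_t\}$, the probability $P_N(\eps,T_N)$ decays exponentially in $N$ for every $\eps>0$ if and only if $\mu$ is entropy-stable.
\end{theorem}

\begin{proof}
On the event defining $P_N(\eps,T)$, Theorem \ref{th:main}(i) shows that $H(\nu_0^N|\mu_0)\ge I(\eps-CT^{-s})$. Markov's inequality and Theorem \ref{th:main}(iii) give \eqref{eq:ld}.

For fixed $t$, the set $O_t=\{\nu_0:\rho(\nu_t,\mathcal Z_t)>\eps\}$ is open by Proposition \ref{prop:dual}. Moreover $P_N(\eps,T_N)\ge\Pb(\mu_0^N\in O_t)$ for large $N$. Applying Sanov's lower bound and optimizing over $t$, we get $\liminf\frac1N\log P_N(\eps,T_N)\ge-I(\eps)$ for every $\eps$. The remaining claims follow, since entropy-stability means that $I(\eps)>0$ for all $\eps>0$.
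\end{proof}

\subsection{Optimality of the time scale}

The constants in Theorem \ref{th:main} depend on the kernels only through $s$ and $b$. The following example shows how far such a statement can go. Its kernel depends on $N$, but its bounds do not.

\begin{prop}\label{prop:opt}
Let $d\ge2$, $s\ge1$, $A=0$, $S=0$, and let $\mu_0$ be uniform on $\Omega=[0,2\pi]^{d-1}\times\{0\}$. There are kernels $\phi_N$ satisfying Hypothesis \ref{hyp:G}, with $b$ and $\sup_TR_T$ bounded independently of $N$, and times $t_N\le CN^{1/(s(d-1))}$, such that
\[
\rho(\mu^N_t,\nu_t)\ge\tfrac12\qquad\text{for all }t\ge t_N\text{ and all }\nu_0\in\P(\Omega)\text{ with }|\nu_0-\mu_0|\le\tfrac14 .
\]
For each $k\ge1$, the same conclusion holds with kernels bounded in $C^k$ and $t_N\le C_k\log(2N)$.
\end{prop}

\begin{proof}
Write $x=(y,z)\in\R^{d-1}\times\R$ and $K=\lceil(3N)^{1/(d-1)}\rceil$. Let $\chi(y)$ be the product of $d-1$ Fej\'er kernels of degree $K-1$. It is non-negative, periodic and of mean one, with $\chi(0)=\max\chi=K^{d-1}\ge3N$. Set
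\[
\phi_N(x,x')=\big(0,\ \sin z+\delta\,(\chi(y-y')-2)\big),\qquad \delta=K^{1-d}e^{-sK^{1/s}} .
\]
We have $\|D^n\chi\|_\infty\le K^{d-1}(CK)^n$ and $K^n\le(n!)^se^{sK^{1/s}}$. So Hypothesis \ref{hyp:G} holds uniformly in $N$. For a bound in $C^k$, take $\delta=K^{1-d-k}$ instead.

For any datum $\nu_0$, the coordinate $y$ is constant along characteristics, and
\[
\dot z=\sin z+u(y),\qquad z(0)=0,\qquad u(y)=\delta\Big(\int\chi(y-y')\,d\nu_0(x')-2\Big).
\]
Since $|u|<1$, we have $|z|\le3\pi/2$ at all times.

In the microscopic system, the contribution of agent $i$ to its own sum gives $u(y_i)\ge\delta$. Thus $\dot z_i\ge z_i/2+\delta$ while $z_i\in[0,1]$. It follows that $z_i\ge1$ for all $i$ and all $t\ge t_N:=2\log(1/\delta)$.

Now let $|\nu_0-\mu_0|\le1/4$. Since $\int\chi(y-y')\,d\mu_0(x')=1$, we have $\int|u/\delta+1|\,d\mu_0\le1/4$. Hence $\mu_0(u\ge0)\le1/4$ and $\nu_0(u\ge0)\le1/2$. Wherever $u<0$, we have $z\le0$ at all times. Testing against the Lipschitz function $\min(1,z_+)$ concludes the proof.
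\end{proof}

For confined dynamics, the best exponent $\kappa$ therefore lies between $s(d-1)$ and $s(d+1)+2$. We do not determine its exact value.

\section{Examples}

\subsection{Incompressible dynamics}

Suppose that $S=0$, $\mathrm{tr}\,A=0$ and $\nabla_x\cdot\phi=0$. This includes Newton's equations (Remark \ref{rem:ex}) and regularized point vortices. The macroscopic equation then only rearranges the initial density. This constraint underlies Lynden-Bell's theory of quasi-stationary states, and the agents must escape it to reach a general thermal equilibrium \cite{CDR}.

\begin{corollary}\label{cor:vlasov}
Let $T\ge1$ and $\delta>0$. With probability at least $1-\exp(\Lambda_T-N\delta^2/2)$, there are volume-preserving diffeomorphisms $Y_t$ of $\R^d$ such that
\[
\sup_{t\le T}\rho(\mu^N_t,Y_t\#\mu_0)\le CT^{-s}+\delta .
\]
\end{corollary}

\begin{proof}
Let $Y_t$ be the flow of the divergence-free field $Ax+V[\nu^N_t]$. Then $\nu^N_t=Y_t\#\nu_0^N$, so $\rho(\nu^N_t,Y_t\#\mu_0)\le|\nu_0^N-\mu_0|$. Apply Pinsker's inequality and Theorem \ref{th:main}.
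\end{proof}

For Newton's equations $R_T\le CT^2$. So for every compactly supported initial density, stable or not, the constraint persists for a time that is a positive power of $N$.

\subsection{Clusters in the pairwise competition model}

Let $\Omega$ be convex, with non-empty interior and diameter $\ell$. Following \cite[Section 5]{PD}, consider \eqref{eq:intro-micro} with $q=2$ and
\[
\varphi(z)=a(|z|)z,\qquad S(x,y,z)=\frac\beta2\big\langle\varphi(z-x)+\varphi(z-y),\nabla g(x-y)\big\rangle .
\]
Here $a$ is continuous, positive on $[0,1)$ and zero on $[1,\infty)$, the function $g$ is even, and $\beta\in\R$. We assume that $\varphi$ and $\nabla g$ satisfy bounds as in Hypothesis \ref{hyp:G}. An example with $s=2$ is $a(r)=e^{-1/(1-r^2)}$ for $r<1$ and $g(z)=\sqrt{1+|z|^2}$. (The kernel used for the simulations of \cite{PD} is not this smooth.) The choice $\beta=0$ gives the bounded confidence model with constant weights. In this subsection, constants may depend on the model and on the reference solution.

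For each vector $e$, the quantity $\max_{x\in\Omega}\langle e,X_t(x)\rangle$ is non-increasing, because the interaction is attractive. So characteristics stay in $\Omega$, and we can take $\kappa=s(d+1)+2$. The growth rate is
\begin{equation}\label{eq:sigma}
\sigma[\mu](x)=\frac\beta2\int\big\langle V[\mu](x)+V[\mu](y),\nabla g(x-y)\big\rangle\,d\mu(y).
\end{equation}

We first show that clusters form. For $\beta=0$ this is due to Canuto, Fagnani and Tilli \cite{CFT}. Set $\Gamma=\sup_{|z|\le\ell}\big(|\nabla g(z)|+|z|\,|D^2g(z)|\big)$.

\begin{prop}\label{prop:conv}
If $|\beta|\ell\Gamma<2$, every solution converges as $t\to\infty$ to a finite combination of Dirac masses at mutual distances at least $1$.
\end{prop}

\begin{proof}
For $f\in C^2$, set $\Xi(x)=\int(f(x)-f(y))\nabla g(x-y)\,d\mu_t(y)$ and $\Theta=\nabla f+\frac\beta2\Xi$. Using \eqref{eq:sigma} and the oddness of $\nabla g$ and $\varphi$,
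\[
\frac{d}{dt}\int f\,d\mu_t=\int\langle V[\mu_t],\Theta\rangle\,d\mu_t
=-\frac12\iint a(|x-y|)\,\langle x-y,\Theta(x)-\Theta(y)\rangle\,d\mu_t\,d\mu_t .
\]
On $\Omega$, the Lipschitz constant of $\Xi$ is at most $\Gamma\sup_\Omega|\nabla f|$. For $f=|x-x_0|^2/2$ with $x_0\in\Omega$, this gives $\langle x-y,\Theta(x)-\Theta(y)\rangle\ge(1-|\beta|\ell\Gamma/2)|x-y|^2$. Hence $Q(\mu_t):=\iint a(|x-y|)|x-y|^2\,d\mu_t\,d\mu_t$ is integrable on $[0,\infty)$.

For general $f$, the same identity gives $|\frac d{dt}\int f\,d\mu_t|\le C_fQ(\mu_t)$. So $\mu_t$ has a weak limit $\mu_\infty$, and $Q(\mu_\infty)=0$. Distinct points of the support of $\mu_\infty$ are therefore at distance at least $1$.
\end{proof}

Let $\X$ be the set of probability densities $p$ on $\Omega$ with $\Ent(p)=\int p\log p<\infty$, with the distance $\|p-p'\|_{L^1}+|\Ent(p)-\Ent(p')|$. We identify densities with measures. The functional $\Ent$ is bounded below and lower semicontinuous on the probability densities in $L^1(\Omega)$. Its graph is thus a $G_\delta$ subset of $L^1\times\R$, and $\X$ is a Baire space.

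\begin{definition}
A density $p_0\in\X$, with solution $\mu$, is \emph{robust} if $\sup_{t\ge0}\rho(\nu_t,\mu_t)\to0$ as $\nu_0\to p_0$ in $\X$.

A state $\mu_*=\sum_k\omega_k\delta_{c_k}\in\P(\Omega)$, with $\omega_k>0$ and $|c_k-c_l|>1$ for $k\ne l$, is \emph{non-degenerate} if $V_*=V[\mu_*]$ has finitely many zeros in $\Omega$, and $DV_*$ has a positive eigenvalue at each of these zeros other than the $c_k$.
\end{definition}

\begin{theorem}\label{th:clusters}
Let $T_N\to\infty$ with $T_N=o(N^{1/\kappa})$.
\begin{enumerate}
\item[(i)] If the initial density $p_0$ is robust, then $\sup_{t\le T_N}\rho(\mu^N_t,\mu_t)\to0$ in probability. If $p_0$ is also bounded, the probability that this supremum exceeds a given $\eps>0$ is exponentially small in $N$.
\item[(ii)] If $|\beta|\ell\Gamma<2$, the robust densities contain a dense $G_\delta$ subset of $\X$.
\item[(iii)] For any $\beta$, a bounded density whose solution converges to a non-degenerate state is robust.
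\end{enumerate}
\end{theorem}

The proof of (iii) uses a lemma on the motion of a single point in a given field. Its proof is in the Appendix.

\begin{lemma}\label{lem:escape}
Let $\mu_*$ be non-degenerate. There exist $r,\eps_0,\lambda,C>0$ with the following property. Let $V_t$, $0\le t<T^*\le\infty$, be a continuous family of $C^1$ fields with $\|V_t-V_*\|_{C^1}\le\eps_0$, whose trajectories issued from $\Omega$ stay in $\Omega$. Then:
\begin{enumerate}
\item[(a)] the balls $B_k=B(c_k,r)$ are forward invariant and at mutual distances greater than $1$, and the distance between two trajectories in the same ball decays at least like $e^{-\lambda t}$;
\item[(b)] for $t<T^*$, the points of $\Omega$ whose trajectory is outside $\bigcup_kB_k$ at time $t$ form a set of volume at most $Ce^{-\lambda t}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:clusters}]
(i) Take $\nu_0^N$ from Theorem \ref{th:main} with $T=T_N$. Then $\E H(\nu_0^N|p_0)\to0$, so $\nu_0^N\to p_0$ in $L^1$ in probability. By Theorem \ref{th:main}(ii),
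\[
\E\,\Ent(\nu_0^N)=\E H(\nu_0^N|p_0)+\E\int\log p_0\,d\nu_0^N=\E H(\nu_0^N|p_0)+\Ent(p_0).
\]
The negative part of $\Ent(\nu_0^N)-\Ent(p_0)$ is bounded, and tends to zero in probability by lower semicontinuity. Hence $\E|\Ent(\nu_0^N)-\Ent(p_0)|\to0$, and $\nu_0^N\to p_0$ in $\X$ in probability. Robustness and Theorem \ref{th:main}(i) give the first claim.

If $p_0$ is bounded, then $\Ent(\nu_0)\le H(\nu_0|p_0)+\int\max(\log p_0,-k)\,d\nu_0$ for every $k$, and the integrand is bounded. So $H(\nu_0|p_0)\to0$ implies $\nu_0\to p_0$ in $\X$. The solution is entropy-stable, and Theorem \ref{th:ldp} applies.

(ii) This is Osgood's argument. For $\eps>0$, let $F_n$ be the set of data in $\X$ with $\rho(\mu_t,\mu_{t'})\le\eps$ for all $t,t'\ge n$. These sets are closed by Proposition \ref{prop:dual}, and they cover $\X$ by Proposition \ref{prop:conv}. By Baire's theorem, the union $O_\eps$ of their interiors is dense. For $p_0$ in the interior of $F_n$ and $\nu_0$ near $p_0$,
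\[
\sup_{t\ge0}\rho(\nu_t,\mu_t)\le2\eps+\sup_{t\le n}\rho(\nu_t,\mu_t),
\]
and the last term tends to zero as $\nu_0\to p_0$. So every element of $\bigcap_kO_{1/k}$ is robust.

(iii) \emph{Step 1: the weights.} For a solution $\nu$ with characteristics $(X,w)$, set
\[
\alpha(t)=\iint|\varphi(x-y)|\,d\nu_t\,d\nu_t,\qquad J(t)=\int_0^t\alpha .
\]
By \eqref{eq:sigma}, $\int(|V[\nu_t]|+|\sigma[\nu_t]|)\,d\nu_t\le C\alpha$. Therefore
\begin{equation}\label{eq:speed}
\rho(\nu_t,\nu_{t'})\le C|J(t)-J(t')| .
\end{equation}
In the same way, $G_t=g*\nu_t$ satisfies $|\partial_tG_t|\le C\alpha$ on $\Omega$. Also $|\sigma[\nu_t]-\frac\beta2\langle V[\nu_t],\nabla G_t\rangle|\le C\alpha$. Hence $\big|\frac d{dt}\big(\log w_t-\frac\beta2G_t(X_t)\big)\big|\le C\alpha$, and $w_t\le Ce^{CJ(t)}$.

\emph{Step 2: the entry times.} Let $\mu_t\to\mu_*$ be the solution with the bounded datum $p_0$. Choose $\eps_1>0$ such that $\rho(\nu,\mu_*)\le\eps_1$ implies $\|V[\nu]-V_*\|_{C^1}\le\eps_0$. Choose $T_0$ such that $\rho(\mu_t,\mu_*)\le\eps_1/4$ for $t\ge T_0$.

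Let $\nu$ have initial density $p$, with $\rho(\nu_{T_0},\mu_*)<\eps_1$. Let $T^*>T_0$ be the first time when $\rho(\nu_t,\mu_*)=\eps_1$, or $+\infty$ if there is none. Let $\tau(x)$ be the time at which $X_t(x)$ first enters $\bigcup_kB_k$ during $[T_0,T^*)$, or $T^*$ if it does not. The Jacobian of $X_{T_0}$ is bounded below, so Lemma \ref{lem:escape}(b) gives
\begin{equation}\label{eq:tail}
\mathrm{vol}\{x\in\Omega:\tau(x)>t\}\le Ce^{-\lambda t}\qquad(t\ge0),
\end{equation}
uniformly in $\nu$. Set $e_t(x)=e^{-\lambda(t-\tau(x))_+}$. Lemma \ref{lem:escape}(a) gives $|\varphi(X_t(x)-X_t(y))|\le C(e_t(x)+e_t(y))$ on $[T_0,T^*)$. With Step 1, this yields
\begin{equation}\label{eq:alpha}
\alpha(t)\le Ce^{CJ(t)}\int e_t\,p\,dx\qquad(T_0\le t<T^*).
\end{equation}
For $\nu=\mu$ we have $T^*=\infty$ and $\alpha(t)\to0$, so $J(t)=o(t)$. Since $p_0$ is bounded, \eqref{eq:tail} gives $\int e_tp_0\le Ce^{-\lambda t/2}$. Thus \eqref{eq:alpha} shows that $J$ has a finite limit $J_\infty$ for this solution.

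\emph{Step 3: perturbations.} Let $p^j\to p_0$ in $\X$, and discard finitely many terms so that Step 2 applies to the solutions $\nu^j$. By Scheff\'e's lemma, the functions $p^j\log_+p^j$ are uniformly integrable. For $T_1\ge T_0$,
\[
\int_{T_1}^\infty e_t\,dt\le\lambda^{-1}e^{-\lambda T_1/2}+(\tau+\lambda^{-1})\mathbf 1_{\{\tau>T_1/2\}},
\qquad \tfrac\lambda2\tau p\le p\log_+p+e^{\lambda\tau/2},
\]
the second bound being Young's inequality. Together with \eqref{eq:tail}, these show that
\[
\eta(T_1):=\sup_j\int_{T_1}^\infty\!\!\int e^j_t\,p^j\,dx\,dt\longrightarrow0\qquad\text{as }T_1\to\infty .
\]
Fix $T_1$ large. By Proposition \ref{prop:dual}, $\nu^j\to\mu$ uniformly on $[0,T_1]$. So for large $j$ we have $\rho(\nu^j_t,\mu_*)\le\eps_1/2$ on $[T_0,T_1]$ and $J^j(T_1)\le J_\infty+1$. As long as $t\ge T_1$ satisfies $t<T^*$ and $J^j(t)\le J_\infty+2$, the estimates \eqref{eq:alpha} and \eqref{eq:speed} give
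\[
J^j(t)-J^j(T_1)+\rho(\nu^j_t,\nu^j_{T_1})\le C\eta(T_1),
\]
with $C$ independent of $T_1$ and $j$. If $T_1$ is large enough, neither condition can ever fail. Hence
\[
\limsup_{j\to\infty}\,\sup_{t\ge0}\rho(\nu^j_t,\mu_t)\le C\eta(T_1)+2\sup_{t\ge T_1}\rho(\mu_t,\mu_*).
\]
Letting $T_1\to\infty$ concludes the proof.
\end{proof}

\begin{rem}
The generic densities of (ii) need not lead to consensus. Take $d=1$, and suppose that $\varphi'<0$ on $[r_0,1)$, as in the example above. Let $(1+r_0)/2<c<1$ and $\Omega=[-c-\frac12,c+\frac12]$. The state $\frac12(\delta_{-c}+\delta_c)$ is non-degenerate: the zeros of $V_*$ in $\Omega$ are $\pm c$ and $0$, and $V_*'(0)=-\varphi'(c)>0$. An even bounded density supported close to $\pm c$ converges to a state of the same type. By (iii), a whole neighborhood of it in $\X$, which contains densities positive on $\Omega$, remains polarized.
\end{rem}

\appendix
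\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:escape}]
Let $Z$ be the set of zeros of $V_*$ in $\Omega$. Since $\varphi$ is radial, $V_*=-\nabla W$ for some $W$, and $DV_*$ is symmetric. We choose $r$ small, then $r'<r/2$, then $\eps_0$. In particular the closed balls of radius $r$ around the points of $Z$ are disjoint. Since $DV_*(c_k)=-\omega_ka(0)\mathrm{Id}$, claim (a) holds when $r$ is small and $\eps_0\ll r$.

\emph{Step 1: near an unstable zero.} Let $z\in Z$ differ from the $c_k$. Let $\lambda_+>0$ be the largest eigenvalue of $DV_*(z)$ and $E_+$ its eigenspace. Let $\lambda_-\in[0,\lambda_+)$ bound the other eigenvalues from above. Choose $r$ and $\eps_0$ so that $|DV_t-DV_*(z)|\le(\lambda_+-\lambda_-)/2$ on $B(z,r)$.

Let $\xi=\xi_++\xi_-\in E_+\oplus E_+^\perp$ be the difference of two trajectories in this ball, and set $Q=|\xi_+|^2-|\xi_-|^2$. Then
\[
\dot Q\ge2\lambda_+|\xi_+|^2-2\lambda_-|\xi_-|^2-(\lambda_+-\lambda_-)|\xi|^2=(\lambda_++\lambda_-)Q .
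\]
If both trajectories stay in the ball during $[t_1,t_2]$ and $\xi_-(t_1)=0$, it follows that $|\xi(t_1)|\le2re^{-\lambda_+(t_2-t_1)/2}$. By Fubini's theorem, the positions at time $t_1$ of all trajectories staying in the ball form a set of volume at most $Ce^{-\lambda_+(t_2-t_1)/2}$. Let $L$ bound $|\nabla\cdot V_t|$, and let $\lambda_1$ be the smallest of the numbers $\lambda_+/2$. Going back to time zero, the initial points of these trajectories have volume at most
\begin{equation}\label{eq:vol}
C\exp\big(Lt_1-\lambda_1(t_2-t_1)\big).
\end{equation}

\emph{Step 2: the order of the visits.} Let $v>0$ be a lower bound for $|V_*|$ on $\Omega\setminus\bigcup_{z\in Z}B(z,r/2)$. Choose $r'$ so that $|W-W(z)|<vr/12$ on each small ball $\bar B(z,r')$. Choose $\eps_0$ so that $\eps_0\le|V_*|/2$ on the part of $\Omega$ outside the small balls. There, every trajectory satisfies
\[
-\frac d{dt}W(x)\ge\frac12|V_*(x)|^2\ge\frac13|V_*(x)|\,|\dot x| .
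\]
So a time interval spent outside the small balls has length at most some $\tau_0$. Moreover, an excursion from $\bar B(z,r')$ that leaves $B(z,r)$ lowers $W$ by at least $vr/6$. The next small ball visited then has a center $z'$ with $W(z')<W(z)$, and the trajectory never returns to $\bar B(z,r')$.

Consider a trajectory that is outside $\bigcup_kB_k$ at time $t$. By (a), it has visited no small ball around a $c_k$. Thus $[0,t]$ consists of at most $|Z|$ sojourns, each spent in the ball $B(z,r)$ of one unstable zero, and at most $|Z|+1$ intervals of length at most $\tau_0$.

\emph{Step 3: one sojourn is long.} Let $\delta>0$, and suppose that each sojourn $[t_1,t_2]$ satisfies $\lambda_1(t_2-t_1)\le Lt_1+\delta t$. Induction over the sojourns gives $t\le C_2(1+\delta t)$, with $C_2$ independent of $\delta$. This is impossible for $\delta=1/(2C_2)$ and $t>2C_2$. So for large $t$, some sojourn satisfies $\lambda_1(t_2-t_1)>Lt_1+\delta t$.

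Round its endpoints inward to integers, and sum \eqref{eq:vol} over the $O(t^2)$ choices of endpoints and zero. The volume in (b) is at most $Ct^2e^{-\delta t}$. This proves (b), after decreasing $\lambda$ and increasing $C$.
\end{proof}

\end{document}
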